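\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm (\alph*)}}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\sN}{\mathsf N}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\hi}{\mathsf h}
\newcommand{\lo}{\mathsf l}
\newcommand{\ba}{\mathbf a}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\Pres}{P_{\rm res}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PI}{PIdeg}

\begin{document}

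\title[Quantum graph algebras at arbitrary roots of unity]{Centers and representations of quantum graph algebras at arbitrary roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the center and the PI degree of the quantum graph algebra of a surface with boundary, for every simple algebraic group and every root of unity. We do the same for its subalgebra of invariants, which quantizes the character variety. As a special case, we prove a conjecture of Baseilhac, Faitg and Roche.

We also show that both algebras are maximal orders and satisfy a unicity theorem for irreducible representations. For a simply connected group, the classical shadows of the representations of the invariant subalgebra form a character variety of Lusztig's dual group, which can be of Langlands dual type. The proofs carry Wang's homological analysis of the balanced Fock--Goncharov lattice over to a lattice of polygonal paths that is defined in every Lie type.
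\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We work over $\BC$. The center of an algebra $A$ is denoted by $\sZ(A)$. If $A$ is a domain that is finite over its center, its rank over $\sZ(A)$ is a square, and the square root is the \emph{PI degree} $\PI A$.

\subsection{Review of quantum graph algebras}
Let $G$ be a simple algebraic group with Lie algebra $\mathfrak g$. Let $Q\subset X\subset P$ be the root lattice, the character lattice of a maximal torus, and the weight lattice. We normalize the invariant form so that short roots have square length $2$, and put $d_i=(\alpha_i,\alpha_i)/2$ for a simple root $\alpha_i$. Let $D$ be the exponent of $P/Q$. Fix a nonzero complex number $\hat q$, and write
\[
q^x=\hat q^{\,Dx}\quad (x\in\tfrac1D\BZ),\qquad q_i=q^{d_i},\qquad \langle\mu,i\rangle=\langle\mu,\alpha_i^\vee\rangle .
\]

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with boundary circles $\partial_0,\dots,\partial_m$, and mark an interval in $\partial_0$. Put $r=2g+m$. The \emph{quantum graph algebra} $\cL^X=\cL^X_{g,m}$ of \cite{AGS95,BR95} quantizes $\Hom(\pi_1(\Sigma),G)=G^r$. It is the stated skein algebra of $\Sigma$ \cite{BFR23}, and it computes the factorization homology of $\Sigma$ \cite{BBJ18}. Lusztig's quantum group acts on it. The invariant elements form the \emph{quantum moduli algebra} $\cM^X=\cM^X_{g,m}$, which quantizes the $G$-character variety. We recall the definitions in \S\ref{sub-graph}. We always assume $r\geq1$ for $\cL^X$, and $r\geq 2$ for $\cM^X$. The superscript is omitted when $X=P$, so that $\cL^X\subset\cL$ and $\cM^X\subset\cM$.

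At a root of unity, the first problem in the representation theory of these algebras is to find their centers and PI degrees. For general $\mathfrak g$, the published results require $q$ to have odd order. Ganev, Jordan and Safronov \cite{GJS19} treated $\cL^X_{g,0}$ for adjoint $G$. They expected an extension to other groups and orders, with Langlands dual groups appearing at even orders. Baseilhac, Faitg and Roche \cite{BFR26} treated $\cL_{g,m}$ when $\hat q$ has odd order $l$ prime to $D$ and to the $d_i$. When $\hat q$ has order $Dl$ instead, they found the PI degree for odd $D$, and conjectured its value for even $D$. They left $\cM_{g,m}$, and the question of maximal orders, for later work. We solve these problems with no condition on the root of unity.

\subsection{The center and the rank at roots of unity}\label{sub-intro-center}
We use two assumptions.
\begin{itemize}
\item[(R1)] $\hat q$ is a root of unity.
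\item[(R2)] $X=P$, and $\hat q$ has order $Dl$, where $l\geq3$ is odd and prime to $D$ and to all $d_i$.
\end{itemize}
Assume (R1). For a root $\alpha$, let $\ell_\alpha$ be the order of $q^{(\alpha,\alpha)}$, and let $\ell_i=\ell_{\alpha_i}$. With $\varpi_i$ the fundamental weights, define
\begin{gather*}
\sN=\prod_{\alpha>0}\ell_\alpha,\qquad \sN_0=\prod_i\ell_i,\qquad
\Pres=\{\mu\in P\mid 0\leq\langle\mu,i\rangle<\ell_i\text{ for all }i\},\\
Q^*=\bigoplus_i\BZ\ell_i\alpha_i,\qquad P^*=\bigoplus_i\BZ\ell_i\varpi_i,\qquad
Y=\{\lambda\in X\mid q^{2(\lambda,x)}=1\text{ for all }x\in X\}.
\end{gather*}
Then $Q^*\subset Y\subset P^*$. The lattices $Q^*$ and $P^*$ are the root and weight lattices of a simply connected group $G^*$, whose type is that of $G$ or its Langlands dual. Let $\check G$ be the quotient of $G^*$ with character lattice $Y$.

Let $J$ be the set of $i$ for which the order of $q_i$ is congruent to $2$ modulo $4$. The $J\times J$ submatrix of the Cartan matrix is alternating modulo $2$. We denote its rank over $\mathbb F_2$ by $2s$.

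As a vector space, $\cL=\cO^{\otimes r}$, where $\cO$ is the quantized coordinate algebra. For a lattice $Q^*\subset S\subset P^*$, let $\cO[S]$ be the span of the matrix coefficients of the simple modules with highest weight in $S$. Define
\[
\cF=\cO[Y]^{\otimes 2g}\otimes\cO[P^*]^{\otimes m}\subset\cL ,
\]
and let $\cF_\tau$ be its subspace of weight $\tau\in Q^*$. For a dominant weight $\mu$, let $T_{b,\mu}$ be the loop parallel to $\partial_b$ colored by the simple module of highest weight $\mu$. Let $K_\mu$ be the highest matrix coefficient of the corresponding holonomy along $\partial_0$ (see \S\ref{sub-graph}).

\begin{theorem}[Theorems~\ref{thm-center} and \ref{thm-rank}]\label{intro-1}
Assume {\rm (R1)}. The algebras $\cL^X$ and $\cM^X$ are domains, finite over their centers, and the following hold.
\begin{enumerate}
\item We have
\[
\sZ(\cL^X)=\cL^X\cap\bigoplus\cF_\tau\,K_{\mu_0}T_{1,\mu_1}\cdots T_{m,\mu_m},
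\]
where the sum is over $\tau\in Q^*$ and $\mu_0,\dots,\mu_m\in\Pres$ such that $q^{(\tau+2\mu_0,\alpha_i)}=1$ for all $i$.
\item We have
\[
\sZ(\cM^X)=\cM^X\cap\bigoplus_{\mu_0,\dots,\mu_m\in\Pres}(\cF\cap\cM)\,T_{0,\mu_0}T_{1,\mu_1}\cdots T_{m,\mu_m}.
\]
\item The PI degrees are
\[
\PI\cL^X=2^s\,[X:Y]^g\,\sN^{2g+m},\qquad
\PI\cM^X=\frac{[X:Y]^g\,\sN^{2g+m-1}}{\sN_0}.
\]
\end{enumerate}
\end{theorem}

The elements $K_{\mu_0}$ and the factor $2^s$ play no role when $q$ has odd order. At even orders they do. For example, in type $E_8$ with $q^2$ of order $\ell$, the PI degree of $\cL$ is $16\,\ell^{248g+120m}$ if the order of $q$ is $2$ modulo $4$, and $\ell^{248g+120m}$ otherwise.

\begin{corollary}[Corollary~\ref{cor-BFR}]\label{intro-2}
Assume {\rm (R2)}, and let $n$ be the number of positive roots. If $D$ is even, then
\[
\PI\cL_{g,m}=(D/2)^g\,l^{\,g\dim\mathfrak g+mn}.
\]
\end{corollary}

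This is the conjecture of \cite{BFR26}, which was verified there for $\mathfrak{sl}_2$. In type $A$, counterparts of Theorem~\ref{intro-1} were obtained by skein-theoretic methods: for Kauffman bracket skein algebras in \cite{FKL19,FKL21,Yu23}, for ${\rm SL}_3$-skein algebras in \cite{KW24}, and for stated skein algebras of special linear groups on surfaces without interior punctures in \cite{KW25}.

\medskip

We now describe the proof. Its main idea comes from Wang's work on the balanced Fock--Goncharov algebra \cite{Wan25}. Wang computes the kernel of an anti-symmetric form at a root of unity in two steps. A local calculation, propagated around each puncture, writes a vector of the kernel as a Frobenius vector plus puncture vectors. The condition that remains on the Frobenius vector is then expressed through the intersection form on homology with finite coefficients. For special linear groups, our $\PI\cM$ is the dimension found in \cite{Wan25}.

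Wang's lattice comes from a quiver of type $A$. We replace it by a lattice of polygonal paths in $P$. Such paths record the leading terms of elements of $\cL$, and two leading terms commute up to a power of $q$ given by a signed area (Proposition~\ref{prop-lead}). Wang's two steps become Propositions~\ref{prop-kernel} and \ref{prop-intersection}. To return from the lattice to the algebra, we show that the boundary vectors can be subtracted without leaving the cone of leading terms (Proposition~\ref{prop-subtract}).

Computing centers of skein algebras from leading terms goes back to \cite{FKL19}. Filtrations of $\cL$ were used in \cite{BFR23}, and degenerations by string parameters in \cite{Cal02,Man16}.

\subsection{Representations}
Theorem~\ref{intro-1} gives an analogue, in every Lie type, of the unicity property that was conjectured for ${\rm SL}_2$ by Bonahon and Wong \cite{BW16} and proved in \cite{FKL19}.

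\begin{theorem}[Theorem~\ref{thm-rep}]\label{intro-3}
Assume {\rm (R1)}, and let $A^X$ be $\cL^X$ or $\cM^X$.
\begin{enumerate}
\item The algebra $A^X$ is a maximal order, and its center is the coordinate ring of a normal affine variety.
\item Every irreducible representation has dimension at most $\PI A^X$. Each central character in a dense open set belongs to exactly one irreducible representation, and that representation has dimension $\PI A^X$.
\item Let $X=P$. Every irreducible representation of $\cM$ determines a point of
\[
\mathfrak X=\big(\check G^{2g}\times (G^*)^m\big)/\!\!/G^*,
\]
its \emph{classical shadow}. Every point occurs, and a generic point is the shadow of exactly $\sN_0^{m+1}$ irreducible representations.
\end{enumerate}
\end{theorem}

For instance, if $G={\rm Spin}(2k+1)$ and $4$ divides the order of $q$, then $\check G={\rm PSp}(2k)$, as anticipated in \cite{GJS19}. We do not treat closed surfaces, and we do not identify the open set in (b).

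\section{Preliminaries}
This section fixes conventions and quotes the results that we need on quantum groups and string parameters. In this section and the next, $\hat q$ is any nonzero number, and the normalization of the invariant form plays no role.

\subsection{Quantum groups}
Let $w_0$ be the longest element of the Weyl group, let $P_+$ be the set of dominant weights, and put $\bar\mu=-w_0\mu$. Fix a rational linear function on $P$ that is positive on the simple roots, and call it the \emph{height}. Fix a total order on $P$ that is compatible with addition and compares heights first.

Let $\cC$ be the ribbon category of finite dimensional $P$-graded modules over Lusztig's divided power quantum group $U$ at $q$ \cite{Lus93}. Our conventions are
\begin{align}
E_i^{(a)}(v\otimes w)&=\sum_{b+c=a}q_i^{\,bc+b\langle\wt w,i\rangle}\,E_i^{(b)}v\otimes E_i^{(c)}w,\label{eq-coproduct}\\
c_{V,W}(v\otimes w)&\in q^{(\wt v,\wt w)}\,w\otimes v+\sum_{\beta}W_{\wt w-\beta}\otimes V_{\wt v+\beta},\label{eq-braiding}
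\end{align}
where $\beta$ runs over the nonzero sums of positive roots. The other usual conventions replace $\hat q$ by $\hat q^{-1}$, or $\cL$ by its opposite algebra.

For $\lambda\in P_+$, let $\nabla(\lambda)$ be the dual Weyl module, with highest vector $v_\lambda$ and simple submodule $V(\lambda)$. The space of morphisms $\nabla(\lambda)\otimes\nabla(\lambda')\to\nabla(\lambda+\lambda')$ is spanned by the \emph{Cartan product}, which sends $v_\lambda\otimes v_{\lambda'}$ to $v_{\lambda+\lambda'}$.

The algebra $\cO$ is the coend of the spaces $V^\vee\otimes V$, $V\in\cC$. Let $\cO_{\leq\lambda}$ be spanned by the matrix coefficients of the modules with all weights at most $\lambda$. We use the Peter--Weyl filtration theorem \cite[Chapter 29]{Lus93}, \cite{Kas93,Lus09}: each $\cO_{\leq\lambda}$, with its two actions of $U$, is the specialization of a free module of finite rank over the ring of Laurent polynomials, and
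\begin{equation}\label{eq-PW}
\cO_{\leq\lambda}/\cO_{<\lambda}\cong\nabla(\bar\lambda)\otimes\nabla(\lambda).
\end{equation}
The quantum minors representing $v_{\bar\lambda}\otimes v_\lambda$ commute with each other. We normalize them multiplicatively in $\lambda$. Then the product of $\cO$ induces the Cartan product on both factors of \eqref{eq-PW}.

\subsection{Graph algebras}\label{sub-graph}
Draw $\Sigma$ as a disk with the marked interval at the bottom and $r$ bands attached at the top. Number the ends of the bands $1,\dots,2r$ from left to right, and let $\iota h$ be the other end of the band at $h$. The \emph{handle bands} are $\{4j-3,4j-1\}$ and $\{4j-2,4j\}$ for $1\leq j\leq g$. The remaining bands are $\{4g+2b-1,4g+2b\}$ for $1\leq b\leq m$.

For $0\leq h\leq 2r$, the \emph{corner} $h$ is the gap between the ends $h$ and $h+1$. It lies on a circle $\partial_{b(h)}$. Here $b(4g+2j-1)=j$ for $1\leq j\leq m$, and $b(h)=0$ for all other corners. Following the boundary along a band shows that
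\begin{equation}\label{eq-corners}
\text{the relations $h-1\sim\iota h$ generate the equivalence relation $b(h)=b(h')$.}
\end{equation}

An element of $\cL=\cO^{\otimes r}$ is a sum of classes of vectors $x\in V_1\otimes\dots\otimes V_{2r}$, where $V_h=V_{\iota h}^\vee$ for $h<\iota h$. The quantum group acts on this tensor product. To multiply $x$ by $y\in W_1\otimes\dots\otimes W_{2r}$, apply braidings $c_{V_h,W_j}$ to $x\otimes y$ until the end $h$ carries
\[
W_h\otimes V_h\quad\text{if }h<\iota h,\qquad\qquad V_h\otimes W_h\quad\text{if }h>\iota h .
\]
This is the stacking product of $\cC$-colored ribbon graphs in $\Sigma\times[0,1]$ that end on the marked interval and are labeled there by a vector \cite{BBJ18,BFR23}. We put $\cM=\cL^U$.

Both algebras are graded by $(P/Q)^r=H_1(\Sigma;P/Q)$, according to the weights of the modules on the bands. The subalgebras $\cL^X$ and $\cM^X$ are the parts graded by $(X/Q)^r$.

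Let $\mu\in P_+$. An arc that leaves the left of the marked interval, follows $\partial_0$, and returns on the right gives a $U$-linear map $k_\mu\colon V(\bar\mu)\otimes V(\mu)\to\cL$. Define $K_\mu=k_\mu(\xi\otimes v_\mu)$, where $\xi$ is a lowest vector. Define $T_{0,\mu}$ as the image of the canonical invariant vector. For $b\geq1$, define $T_{b,\mu}$ as the canonical invariant vector of $V(\mu)\otimes V(\bar\mu)$, placed at the ends $4g+2b-1$ and $4g+2b$.

\begin{lemma}\label{lem-boundary}
The elements $T_{b,\mu}$ with $b\geq 1$ are central in $\cL$, and $T_{0,\mu}$ is central in $\cM$. For a weight vector $y\in\cL$, we have $K_\mu y=q^{2(\mu,\wt y)}yK_\mu$.
\end{lemma}
\begin{proof}
A loop parallel to $\partial_b$, $b\geq1$, can be made disjoint from any diagram $y$, which gives the first claim. The arc along $\partial_0$ can also be made disjoint from $y$, with one end on each side of the ends of $y$. Denote the resulting element by $[\xi\otimes y\otimes v]$. Then
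\[
k_\mu(\xi\otimes v)\,y=[\xi\otimes c(v\otimes y)],\qquad y\,k_\mu(\xi\otimes v)=[c(y\otimes\xi)\otimes v].
\]
If $y$ is invariant, both braidings are the flip. If $v$ is highest and $\xi$ is lowest, then by \eqref{eq-braiding} they are the flip multiplied by $q^{(\mu,\wt y)}$ and by $q^{-(\mu,\wt y)}$, respectively.
\end{proof}

\subsection{String parameters}\label{sub-string}
Fix a reduced word $(i_1,\dots,i_n)$ for $w_0$. For $y\in\nabla(\lambda)$ and $\ba\in\BZ_{\geq0}^n$, let $y[\ba]$ be the coefficient of $v_\lambda$ in $E_{i_n}^{(a_n)}\cdots E_{i_1}^{(a_1)}y$.

The dual canonical basis of $\nabla(\lambda)$ is indexed by the crystal $B(\lambda)$. By \cite[\S5]{Kas93}, at every $q$ it satisfies
\begin{equation}\label{eq-perfect}
E_i^{(a)}b=0\ \text{ for }a>\varepsilon_i(b),\qquad E_i^{(a)}b=\tilde e_i^{\,a}b\ \text{ for }a=\varepsilon_i(b).
\end{equation}
The \emph{string} of $b$ is the vector with $a_1=\varepsilon_{i_1}(b)$, $a_2=\varepsilon_{i_2}(\tilde e_{i_1}^{\,a_1}b)$, and so on. This procedure ends at the highest element, so the string determines $b$ \cite{Lit98}. Hence \eqref{eq-perfect} has two consequences for $y\neq0$. The lexicographically largest $\ba$ with $y[\ba]\neq0$ is the largest string in the support of $y$. Also, $E_i^{(a)}y=0$ for all $a>c$ if and only if $\varepsilon_i\leq c$ on the support of $y$.

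Call $(\ba,\lambda)\in\BZ^n\times P$ a \emph{block}. It is \emph{admissible} if $\lambda\in P_+$ and $\ba$ is the string of some $b\in B(\lambda)$. For $\sigma\in P$, it is \emph{$\sigma$-admissible} if moreover $\varepsilon_i(b)\leq\langle\sigma,i\rangle$ for all $i$. In that case $\sigma$ and $\sigma'=\sigma+\wt b$ are dominant. For fixed $\sigma,\lambda,\sigma'$, the number of such blocks is the classical multiplicity of $\sigma'$ in the tensor product of $\sigma$ and $\lambda$.

For a sequence $\eta=(\eta_0,\dots,\eta_n)$ of coweights with $\eta_{k-1}-\eta_k\in\BZ\alpha_{i_k}^\vee$, define
\[
f_\eta(\ba)=\tfrac12\sum_k a_k\langle\alpha_{i_k},\eta_{k-1}+\eta_k\rangle .
\]
This linear form has integer coefficients.

\begin{theorem}[{\cite[Theorem 2.3 and \S3]{BZ01}, \cite{Lit98}}]\label{thm-BZ}
There are finite sets of such sequences, called trails, with the following property. A block is admissible if and only if the forms {\rm (i)} and {\rm (ii)} below are nonnegative. It is $\sigma$-admissible if and only if the forms {\rm (i)--(iii)} are nonnegative.
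\begin{itemize}
\item[(i)] $f_\eta(\ba)$, for all $i$ and all trails $\eta$ from $\varpi_i^\vee$ to $w_0s_i\varpi_i^\vee$.
\item[(ii)] $\langle\lambda-\sum_{j>k}a_j\alpha_{i_j},i_k\rangle-a_k$, for $1\leq k\leq n$.
\item[(iii)] $\langle\sigma,i\rangle+f_\eta(\ba)$, for all $i$ and all trails $\eta$ from $s_i\varpi_i^\vee$ to $w_0\varpi_i^\vee$.
\end{itemize}
\end{theorem}

For $\mu\in P$, put $\mu^{(k)}=s_{i_k}\cdots s_{i_1}\mu$. Define two blocks, linear in $\mu$, by
\[
\hi(\mu)=(0,\mu),\qquad \lo(\mu)=(\ba,\bar\mu)\quad\text{with }a_k\alpha_{i_k}=\mu^{(k-1)}-\mu^{(k)}.
\]
For dominant $\mu$, they are the blocks of a highest vector of weight $\mu$ and of a lowest vector of weight $-\mu$. The next lemma says that each inequality involves a single coordinate of a single one of three weights. The potentials of Goncharov and Shen \cite{GS15} have an analogous homogeneity.

\begin{lemma}\label{lem-corner}
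Take the block $\lo(\mu)+\hi(\mu')$ and $\sigma=\mu+\mu''$. The forms {\rm (i)}, {\rm (ii)} and {\rm (iii)} take the values $\langle\mu,i\rangle$, $\langle\mu',i_k\rangle$ and $\langle\mu'',i\rangle$, respectively.
\end{lemma}
\begin{proof}
The weight $\mu^{(k-1)}+\mu^{(k)}$ pairs to zero with $\alpha_{i_k}^\vee$. So the $k$-th term of $f_\eta$ equals $\langle\mu^{(k-1)},\eta_{k-1}\rangle-\langle\mu^{(k)},\eta_k\rangle$, and $f_\eta=\langle\mu,\eta_0-w_0\eta_n\rangle$. This is $\langle\mu,i\rangle$ in (i) and $-\langle\mu,i\rangle$ in (iii). For (ii), note that $\lambda-\sum_{j>k}a_j\alpha_{i_j}=\mu'-\mu^{(k)}$ and $\langle\mu^{(k)},i_k\rangle=-a_k$.
\end{proof}

\section{Leading terms}\label{sec-lead}
In this section we attach a polygonal path to each nonzero element of $\cL$. We compute the anti-symmetric form that governs commutation (Proposition~\ref{prop-lead}), and we find the paths that occur for $\cL$ and for $\cM$ (Proposition~\ref{prop-monoid}).

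\subsection{The lattice of paths}
Let $\Lambda$ be the lattice of sequences of blocks $\gamma=(\ba_h,\lambda_h)_{1\leq h\leq 2r}$ with $\lambda_{\iota h}=\bar\lambda_h$. Write $\bla=(\lambda_h)_{h>\iota h}\in P^r$. Replace each block $(\ba,\lambda)$ by the steps
\[
-a_1\alpha_{i_1},\ \dots,\ -a_n\alpha_{i_n},\ \lambda ,
\]
and concatenate. This gives steps $u_1,u_2,\dots$ and a path $p_t=u_1+\dots+u_t$ starting at $p_0=0$. Let $\sigma_h$ be the position after $h$ blocks, which we regard as attached to the corner $h$. The endpoint $\tau=\sigma_{2r}$ lies in $Q$. The first $n$ steps of a block are its \emph{root steps}. We write them as $u_t=-a_t\alpha_{i(t)}$.

Using primes for the data of $\gamma'$, define
\begin{equation}\label{eq-form}
\omega(\gamma,\gamma')=\sum_{t>j}\big((u_t,u'_j)-(u'_t,u_j)\big)=\sum_t(\tau-p_{t-1}-p_t,\,u_t').
\end{equation}
For a root step $t$ and an end $h$, put
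\[
\delta_t(\gamma)=\langle p_{t-1},i(t)\rangle-a_t,\qquad
\kappa_h(\gamma)=\sigma_h+\bar\sigma_{\iota h}-\lambda_h .
\]
Then $\kappa_{\iota h}=\bar\kappa_h$, and $\delta_t$ measures how far a step is from a reflection:
\begin{equation}\label{eq-reflect}
p_t=s_{i(t)}p_{t-1}+\delta_t(\gamma)\,\alpha_{i(t)} .
\end{equation}
Separating the two kinds of steps in \eqref{eq-form} gives
\begin{equation}\label{eq-local}
\omega(\gamma,\gamma')=(\tau,\tau')+2\sum_{t\text{ root step}}d_{i(t)}\,\delta_t(\gamma)\,a_t'-2\sum_{h<\iota h}(\kappa_h(\gamma),\lambda_h').
\end{equation}

Order $\Lambda$ as follows. First compare $\bla$, by total height and then lexicographically. Next compare $(\sigma_{2r},\dots,\sigma_1)$ lexicographically. Finally compare $(\ba_1,\dots,\ba_{2r})$ lexicographically. This total order is compatible with addition.

Let $0\neq x\in\cL$. By \eqref{eq-PW}, $x$ has a leading part in $\bigotimes_h\nabla(\lambda_h)$ for some $\bla$. Among the coefficients $[\ba_1]\otimes\dots\otimes[\ba_{2r}]$ of this part, take the nonzero one whose index in $\Lambda$ is largest. We call that index $\deg x$ and that coefficient $\lc x$. Only finitely many degrees lie below a given one, and two elements of equal degree have a nontrivial linear combination that is zero or has smaller degree. So we may argue by induction on the degree, and the dimension of a finite dimensional subspace is its number of degrees.

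\begin{proposition}\label{prop-lead}
If $x,y\in\cL$ are nonzero, then $xy\neq0$ and
\[
\deg(xy)=\deg x+\deg y,\qquad \lc(xy)=q^{\omega(\deg x,\deg y)}\lc(yx).
\]
\end{proposition}
\begin{proof}
Put $\gamma=\deg x$ and $\gamma'=\deg y$. On the spaces $\bigotimes_h\nabla(\lambda_h)$, the product consists of the braidings of \S\ref{sub-graph} followed by Cartan products. At an end $h<\iota h$, the braiding $c_{V_h,W_h}$ followed by the Cartan product is $q^{(\lambda_h,\lambda_h')}$ times the Cartan product, as one checks on highest vectors.

The other braidings are the $c_{V_h,W_j}$ with $h>j$. A correction term in \eqref{eq-braiding} lowers $\sigma_j,\dots,\sigma_{h-1}$ and fixes the other corners. So only the diagonal terms matter. They contribute the exponent $\sum(u_t,u'_j)$, summed over $t>j$ in different blocks.

Within one block, \eqref{eq-coproduct} shows that the largest strings add under the Cartan product. The product of their coefficients acquires the exponent
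\[
\sum_k\Big(d_{i_k}a_ka_k'+a_k\big(\alpha_{i_k},\lambda'-\textstyle\sum_{j\geq k}a_j'\alpha_{i_j}\big)\Big)
=-\displaystyle\sum_{t<j}(u_t,u_j')-\sum_kd_{i_k}a_ka_k',
\]
where $t$ and $j$ on the right run over the steps of the block. Thus $\deg(xy)=\gamma+\gamma'$ and $\lc(xy)=q^{B(\gamma,\gamma')}\lc x\lc y$, where $B$ is the sum of all these exponents. By \eqref{eq-form}, $B(\gamma,\gamma')-B(\gamma',\gamma)=\omega(\gamma,\gamma')$.
\end{proof}

\subsection{The cones of leading terms}
From now on, $A$ denotes $\cL$ or $\cM$. Define a lattice $\Lambda_A$ and a subset $\Gamma_A$ as follows.
\begin{itemize}
\item For $A=\cL$, all blocks are called \emph{free}, and $\Lambda_A=\Lambda$. The set $\Gamma_A$ consists of the sequences of admissible blocks.
\item For $A=\cM$, the blocks $2,\dots,2r-1$ are \emph{free}. The lattice $\Lambda_A$ consists of the $\gamma$ with $\tau=0$, first block in $\hi(P)$ and last block in $\lo(P)$. The set $\Gamma_A$ consists of the $\gamma\in\Lambda_A$ in which each free block $h$ is $\sigma_{h-1}$-admissible.
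\end{itemize}
By Theorem~\ref{thm-BZ}, $\Gamma_A$ is the set of points of $\Lambda_A$ in a rational polyhedral cone. Since there is at least one free block, we may prescribe $\bla$ and then adjust $\tau$ by root steps. Hence
\begin{equation}\label{eq-onto}
(\tau,\bla)\colon\Lambda_{\cL}\to Q\times P^r\quad\text{and}\quad\bla\colon\Lambda_{\cM}\to P^r\quad\text{are surjective.}
\end{equation}

\begin{lemma}\label{lem-top}
Let $x\in V\otimes W$ be a nonzero weight vector killed by all $E_i^{(a)}$ with $a>0$. Write $x=\sum x_\nu$ with $x_\nu\in V_\nu\otimes W$, and let $\sigma$ be the largest $\nu$ with $x_\nu\neq0$. Then $(E_i^{(a)}\otimes1)x_\sigma=0$ for $a>0$, and $(1\otimes E_i^{(a)})x_\sigma=0$ for $a>\langle\sigma,i\rangle$.
\end{lemma}
\begin{proof}
By the antipode axiom, $(1\otimes E_i^{(a)})x_\nu$ is a nonzero scalar times $(E_i^{(a)}\otimes1)x_{\nu-a\alpha_i}$. Taking $\nu=\sigma+a\alpha_i$ gives the first claim. The same identity shows that the smallest subspace $V'$ with $x\in V'\otimes W$ is stable under all $E_i^{(a)}$. So the weights of the submodule generated by $V'$ are at most $\sigma$. They are permuted by $s_i$, so $\sigma-a\alpha_i$ is not among them when $a>\langle\sigma,i\rangle$. Taking $\nu=\sigma$ gives the second claim.
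\end{proof}

\begin{proposition}\label{prop-monoid}
The set of degrees of nonzero elements of $A$ is $\Gamma_A$.
\end{proposition}
\begin{proof}
For $A=\cL$, this follows from \S\ref{sub-string}. Let $A=\cM$, and let $\Gamma'$ be the set of $\gamma\in\Lambda$ with $\tau=0$ in which every block $h$ is $\sigma_{h-1}$-admissible. The condition on the first block says that it is $\hi(\sigma_1)$ with $\sigma_1$ dominant. The condition on the last block says that it is $\lo(\sigma_{2r-1})$ with $\sigma_{2r-1}$ dominant. Both dominance conditions follow from the conditions on the free blocks. Thus $\Gamma'=\Gamma_{\cM}$.

The leading part of an invariant element is an invariant vector of $\bigotimes_h\nabla(\lambda_h)$. Apply Lemma~\ref{lem-top} to split off the last factor, then the one before it, and so on. This selects the component with the largest $(\sigma_{2r-1},\dots,\sigma_1)$. It shows that $E_i^{(a)}$, acting on the $h$-th factor, kills this component for $a>\langle\sigma_{h-1},i\rangle$. By \S\ref{sub-string}, the degree lies in $\Gamma'$.

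Conversely, the part of $\cL$ with highest weights at most $\bla$ is the specialization of a free module of finite rank. So its invariants have at least the dimension that they have for generic $q$. By semisimplicity and the multiplicity rule of \S\ref{sub-string}, the generic dimension is the number of elements of $\Gamma'$ with highest weights at most $\bla$. Hence all of them occur.
\end{proof}

\subsection{Boundary vectors}
For $\bmu=(\mu_0,\dots,\mu_m)\in P^{m+1}$, let $\pi_{\cL}(\bmu)$ be the sequence whose $h$-th block is
\[
\lo(\mu_{b(h-1)})+\hi(\mu_{b(h)}).
\]
To define $\pi_{\cM}(\bmu)$, replace $\lo(\mu_0)$ by $\hi(\bar\mu_0)$ in the first block, and $\hi(\mu_0)$ by $\lo(\bar\mu_0)$ in the last. By \eqref{eq-corners}, $\pi_A(\bmu)\in\Lambda_A$. Put $\nu=-\mu_0$ for $A=\cL$, and $\nu=\bar\mu_0$ for $A=\cM$. Then $\pi_A(\bmu)$ satisfies
\begin{equation}\label{eq-pi}
\tau=0,\qquad\sigma_h=\mu_{b(h)}+\nu\ \text{ next to a free block},\qquad\delta_t=\langle\nu,i(t)\rangle\ \text{ in a free block}.
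\end{equation}
For dominant $\mu_b$, put
\[
T_{\cL}(\bmu)=K_{\mu_0}T_{1,\mu_1}\cdots T_{m,\mu_m},\qquad T_{\cM}(\bmu)=T_{0,\mu_0}T_{1,\mu_1}\cdots T_{m,\mu_m}.
\]
Let $\Lambda_A^X\subset\Lambda_A$ be defined by $\bla\in X^r$. The degrees of $A^X$ form the set $\Gamma_A\cap\Lambda_A^X$.

\begin{lemma}\label{lem-pi}
\begin{enumerate}
\item $\deg T_A(\bmu)=\pi_A(\bmu)$.
\item Each form defining $\Gamma_A$ takes on $\pi_A(\bmu)$ the value $\langle\mu_b,i\rangle$, for some $b$ and $i$ depending only on the form.
\item The set $\Gamma_A\cap\Lambda_A^X$ generates the group $\Lambda_A^X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Proposition~\ref{prop-lead}, it is enough to treat one loop or arc, with color $\mu$. It is represented by one invariant vector of $V(\mu)\otimes V(\bar\mu)$ at each corner $0<h<2r$ that it passes, together with the argument of $k_\mu$ in the case of $\partial_0$. The module on each band has a highest weight of multiplicity one. So the leading part is obtained by taking the Cartan product at each end. Choosing the term (highest)$\otimes$(lowest) in every invariant vector maximizes all $\sigma_h$ at once, and no other choice does. The resulting Cartan products are nonzero, and their blocks are the stated sums.

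Part (b) follows from \eqref{eq-pi} and Lemma~\ref{lem-corner}. For (c), take all $\mu_b$ equal to a large multiple of the sum of the positive roots. By (b), adding $\pi_A(\bmu)\in\Gamma_A\cap\Lambda_A^X$ moves any given element of $\Lambda_A^X$ into $\Gamma_A$.
\end{proof}

\section{The Frobenius subalgebra}
For the rest of the paper we assume (R1). We introduce the Frobenius subalgebra $A^*\subset A$, compare its degrees with those of $A$, and express its commutation rules through the intersection form.

\subsection{The quantum Frobenius functor}
The vectors $\ell_i\alpha_i$ and $\alpha_i^\vee/\ell_i$ are the simple roots and coroots of $G^*$ \cite[\S2.2]{Lus93}. Its roots are the $\ell_\alpha\alpha$, and it has the same Weyl group as $G$. Directly from the definitions,
\begin{equation}\label{eq-orth}
q^{2(Q^*,P)}=1,\qquad P^*=\{\lambda\in P\mid q^{2(\lambda,Q)}=1\}.
\end{equation}
Let $\cC^*$ be the analogue of $\cC$ for $G^*$, with the same $q$ and the form restricted to $P^*$. Its parameters $q_i^{\ell_i^2}$ are equal to $\pm1$.

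\begin{theorem}[{\cite[\S33.2 and \S35.1]{Lus93}, \cite{Len16,Neg23}}]\label{thm-Fr}
The category $\cC^*$ is semisimple, and its simple objects have the Weyl characters of $G^*$. It embeds in $\cC$ as a full tensor subcategory. Under this embedding, $E_i^{(a)}$ and $F_i^{(a)}$ act as the divided powers of order $a/\ell_i$ if $\ell_i\mid a$, and as zero otherwise.
\end{theorem}

The last two references cover the few small orders that are excluded in \cite{Lus93}.

The braiding of an object of $\cC^*$ with any object of $\cC$, in either order, has no correction terms in \eqref{eq-braiding}. Indeed, the quasi-$R$-matrix is a product over the positive roots $\alpha$. In the factor for $\alpha$, the coefficient of $E_\alpha^{(a)}\otimes F_\alpha^{(a)}$ is a multiple of $\prod_{j=1}^a(q^{j(\alpha,\alpha)}-1)$, which vanishes for $a\geq\ell_\alpha$. For $0<a<\ell_\alpha$, both root vectors act as zero on $\cC^*$, because $a\alpha\notin Q^*$.

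Define $\cL^*=\cO[P^*]^{\otimes r}$ and $\cM^*=\cM\cap\cL^*$. These are the graph algebra and the moduli algebra of $\cC^*$. Call an element of $\cL^*$ \emph{pure} if it is a weight vector and has one simple module on each band. Call an element of $\cL$ \emph{homogeneous} if it is a weight vector and is homogeneous for the $(P/Q)^r$-grading.

\begin{lemma}\label{lem-commute}
If $x\in\cL^*$ is pure and $y\in\cL$ is homogeneous, and both are nonzero, then $xy=q^{\omega(\deg x,\deg y)}yx$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop-lead}, it suffices to show that $xy$ and $yx$ are proportional. Use the notation of \S\ref{sub-graph}, with the weights of each $W_j$ in one class modulo $Q$. By \eqref{eq-orth}, the double braiding of $V_h$ and $W_j$ is a scalar.

Apply the coend relation to the braiding of the two modules on each band. This represents $yx$ in the same tensor product as $xy$. Since $c(x\otimes y)$ is a multiple of $y\otimes x$, both products are then obtained, up to a scalar, by applying a braid to $x\otimes y$. The two braids induce the same permutation, and each crossing is between a $V$-strand and a $W$-strand. So they differ by crossing changes, each of which is a scalar.
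\end{proof}

\subsection{Degrees of Frobenius elements}
Apply \S\ref{sec-lead} to $G^*$, with the same reduced word and the restricted order on $P^*$. We obtain $\Gamma_A^*\subset\Lambda_A^*$. Viewed as a lattice of paths,
\[
\Lambda_A^*=\{\gamma\in\Lambda_A\mid \lambda_h\in P^*\text{ for all }h,\text{ and }\ell_{i(t)}\mid a_t\text{ for all root steps }t\}.
\]
By Theorem~\ref{thm-Fr}, an element of $A^*$ has the same degree whether it is computed for $G^*$ or for $G$. So the degrees of $A^*$ form the set $\Gamma_A^*$, and each is the degree of a pure element.

\begin{proposition}\label{prop-subtract}
Let $\gamma^*\in\Lambda_A^*$ and $\bmu\in\Pres^{m+1}$. If $\gamma=\gamma^*+\pi_A(\bmu)$ lies in $\Gamma_A$, then $\gamma^*\in\Gamma_A^*$.
\end{proposition}
\begin{proof}
Let $\ell$ be the order of $q^2$. Multiplying the simple roots of $G^*$ by the integers $\ell/\ell_i$ gives the roots $\ell\alpha_i$ of a rescaled copy of $\mathfrak g$. Kashiwara's similarity theorem \cite[\S5]{Kas96} therefore gives an injection $S$ from $B(\lambda)$ to the $G^*$-crystal of highest weight $\ell\lambda$, with
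\[
\wt S(b)=\ell\wt b,\qquad S\tilde e_i=\tilde e_i^{\,\ell/\ell_i}S,\qquad\varepsilon_i(S(b))=(\ell/\ell_i)\,\varepsilon_i(b).
\]
Hence $\ell\,\Gamma_A\subset\Gamma_A^*$.

Let $f$ be one of the forms defining $\Gamma_A^*$, extended to rational vectors. We have just seen that $f(\gamma)\geq0$. As a path, $\pi_A(\bmu)$ depends only on the Weyl group, so it is the same for $G$ and $G^*$. By Lemma~\ref{lem-pi}(b) for $G^*$, we have $f(\pi_A(\bmu))=\langle\mu_b,i\rangle/\ell_i<1$ for some $b$ and $i$. Thus the integer $f(\gamma^*)$ is greater than $-1$.
\end{proof}

\subsection{The intersection form}
For $\gamma,\gamma'\in\Lambda$, define
\[
I(\gamma,\gamma')=\sum_{j=1}^g\big((\lambda_{4j-2},\lambda'_{4j-3})-(\lambda_{4j-3},\lambda'_{4j-2})\big).
\]
This is the intersection form of $\Sigma$ with coefficients in $P$. By \eqref{eq-orth}, $q^{2I}$ descends to a pairing of $H_1(\Sigma;P^*/Q^*)$ with $H_1(\Sigma;P/Q)$. The following is the counterpart of the congruence between the Fock--Goncharov form and the intersection form in \cite{Wan25}.

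\begin{proposition}\label{prop-intersection}
For $\gamma\in\Lambda_{\cL}^*$ and $\gamma'\in\Lambda$, we have $q^{\omega(\gamma,\gamma')}=q^{(\tau,\tau')+2I(\gamma,\gamma')}$.
\end{proposition}
\begin{proof}
All $p_t$ lie in $P^*$, so $\ell_{i(t)}$ divides $\delta_t(\gamma)$. Hence the middle sum in \eqref{eq-local} does not contribute. By \eqref{eq-orth}, $\kappa_h(\gamma)$ matters only modulo $Q^*$. Modulo $Q^*$ we have $\sigma_h\equiv\lambda_1+\dots+\lambda_h$, and $\bar\mu\equiv-\mu$ for $\mu\in P^*$. So, for $h<\iota h$,
\[
\kappa_h(\gamma)\equiv-\sum_{h<j<\iota h}\lambda_j .
\]
This is $-\lambda_{4j-2}$ for $h=4j-3$, it is congruent to $\lambda_{4j-3}$ for $h=4j-2$, and it is zero for the other bands.
\end{proof}

\section{The center and the rank}
This section proves Theorem~\ref{intro-1}. We first compute the group
\[
R_A=\{\gamma\in\Lambda_A\mid q^{\omega(\gamma,\gamma')}=1\text{ for all }\gamma'\in\Lambda_A^X\}.
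\]
The center is then obtained by induction on the degree (Theorem~\ref{thm-center}), and the rank by computing an index (Theorem~\ref{thm-rank}).

\subsection{The kernel of the form}
Put $Y'=\{\lambda\in P\mid q^{2(\lambda,X)}=1\}$. Then $Y'\subset P^*$ and $Y=X\cap Y'$.

\begin{proposition}\label{prop-kernel}
\begin{enumerate}
\item We have $\pi_A(\bmu)\in\Lambda_A^*$ if and only if all $\mu_b$ lie in $P^*$.
\item Every $\gamma\in R_A$ can be written uniquely as $\gamma^*+\pi_A(\bmu)$, with $\gamma^*\in\Lambda_A^*$ and $\bmu\in\Pres^{m+1}$.
\item Such a sum lies in $R_A$ if and only if the weights $\lambda_h$ of $\gamma^*$ on the handle bands lie in $Y'$ and, when $A=\cL$, also $q^{(\tau+2\mu_0,Q)}=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Suppose $\pi_A(\bmu)\in\Lambda_A^*$. Every $i$ occurs in the reduced word, so the formula for $\delta_t$ in \eqref{eq-pi} gives $\mu_0\in P^*$. The formula for $\sigma_h$ then gives $\mu_b\in P^*$. The converse is clear.

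(b) By (a), it suffices to show that $\gamma\in\Lambda_A^*+\pi_A(P^{m+1})$. Call $\gamma'\in\Lambda_A^X$ a \emph{test vector} if $\tau'=0$. By Lemmas~\ref{lem-boundary} and \ref{lem-pi} and Proposition~\ref{prop-lead},
\begin{equation}\label{eq-pi-pairing}
q^{\omega(\pi_A(\bmu),\gamma')}=q^{2(\mu_0,\tau')}\qquad(\gamma'\in\Lambda_A).
\end{equation}
So the pairing with test vectors remains trivial when we subtract a boundary vector from $\gamma$.

Let $t\neq j$ be root steps in free blocks with $i(t)=i(j)=i$. Use the test vector whose only nonzero entries are $a_t'=1$ and $a_j'=-1$. By \eqref{eq-local}, $\delta_t(\gamma)\equiv\delta_j(\gamma)$ modulo $\ell_i$. By \eqref{eq-pi}, we can therefore subtract a boundary vector and assume that
\[
\ell_{i(t)}\mid\delta_t(\gamma)\ \text{ in all free blocks},\qquad\sigma_h=0\ \text{ whenever }b(h)\neq0 .
\]
For $A=\cM$, the first and last blocks have $\delta_t(\gamma)=0$ by the definition of $\Lambda_{\cM}$. So in both cases \eqref{eq-reflect} gives $p_t\equiv s_{i(t)}p_{t-1}$ modulo $Q^*$ at every root step. Composing these congruences over the block $h$ gives
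\begin{equation}\label{eq-lambda}
\lambda_h\equiv\sigma_h+\bar\sigma_{h-1},\qquad\text{hence}\qquad\kappa_h(\gamma)\equiv\bar\sigma_{\iota h}-\bar\sigma_{h-1}\pmod{Q^*}.
\end{equation}

By \eqref{eq-onto}, there are test vectors with any prescribed $\bla'\in Q^r$. So \eqref{eq-local} and \eqref{eq-orth} give $\kappa_h(\gamma)\in P^*$ for all $h$. By \eqref{eq-lambda} and \eqref{eq-corners}, the class of $\sigma_h$ modulo $P^*$ is constant along each boundary circle. Since $\sigma_0=0$, all $\sigma_h$ lie in $P^*$. Then all $p_t$ and all $\lambda_h$ lie in $P^*$, and $\ell_{i(t)}$ divides $a_t=\langle p_{t-1},i(t)\rangle-\delta_t(\gamma)$. Thus $\gamma\in\Lambda_A^*$.

(c) By Proposition~\ref{prop-intersection} and \eqref{eq-pi-pairing},
\begin{equation}\label{eq-total}
q^{\omega(\gamma^*+\pi_A(\bmu),\gamma')}=q^{(\tau+2\mu_0,\tau')}\,q^{2I(\gamma^*,\gamma')} .
\end{equation}
Now apply \eqref{eq-onto}.
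\end{proof}

\subsection{The center}

\begin{theorem}\label{thm-center}
The center of $A^X$ is given by Theorem~\ref{intro-1}{\rm (a)} and {\rm (b)}. Its degrees form the set $\Gamma_A\cap\Lambda_A^X\cap R_A$.
\end{theorem}
\begin{proof}
Let $Z'$ be the sum in Theorem~\ref{intro-1}(a) or (b), before intersecting with $A^X$. It is direct: different $\tau$ give different weights, and different $\bmu$ give degrees in different cosets of $\Lambda_A^*$, by Proposition~\ref{prop-kernel}(a).

The space $Z'$ is spanned by products $z'=x\,T_A(\bmu)$ with $x$ pure. By Lemmas~\ref{lem-boundary} and \ref{lem-commute}, $z'$ commutes with each homogeneous $y\in A^X$ up to a scalar. The scalar is $q^{\omega(\deg z',\deg y)}$, and it equals $1$ by Proposition~\ref{prop-kernel}(c). Hence $A^X\cap Z'$ is central.

Let $\gamma\in\Gamma_A\cap\Lambda_A^X\cap R_A$. Write $\gamma=\gamma^*+\pi_A(\bmu)$ as in Proposition~\ref{prop-kernel}(b). By Proposition~\ref{prop-subtract}, there is a pure element $x\in A^*$ of degree $\gamma^*$. On a handle band, $\pi_A(\bmu)$ has highest weight $\mu_0+\bar\mu_0\in Q$. So the handle weights of $\gamma^*$ lie in $X\cap Y'=Y$, and $x\,T_A(\bmu)\in Z'$. This element is homogeneous of degree $\gamma$, so it lies in $A^X$.

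Finally, let $z$ be a nonzero central element. By Proposition~\ref{prop-lead} and Lemma~\ref{lem-pi}(c), $\deg z\in R_A$. We can thus lower its degree by subtracting an element of $A^X\cap Z'$. Induction completes the proof.
\end{proof}

\subsection{The rank over the center}

\begin{lemma}\label{lem-rank}
The algebra $\sZ(A^X)$ is finitely generated. The algebra $A^X$ is a finite module over it, of rank $[\Lambda_A^X:\Lambda_A^X\cap R_A]$.
\end{lemma}
\begin{proof}
The index $e$ in the statement is finite by (R1). The degrees of $A^X$ and of its center are the points of $\Lambda_A^X$ and of $\Lambda_A^X\cap R_A$ in the same rational cone. By Gordan's lemma, the second monoid is finitely generated, and the first is a finite union of its translates. Induction on the degree gives both finiteness claims.

By Lemma~\ref{lem-pi}(c), each of the $e$ cosets contains a degree. Elements with degrees in different cosets are independent over the center, so the rank is at least $e$.

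Let the subscript $\leq t$ denote the subspace of elements whose $\bla$ has total height at most $t$. If $e'$ elements are independent over the center, then
\[
e'\dim\sZ(A^X)_{\leq t}\leq\dim A^X_{\leq t+t_0}
\]
for some constant $t_0$. These dimensions count the points of the two lattices in dilates of one polytope of full dimension. Letting $t\to\infty$ gives $e'\leq e$.
\end{proof}

\begin{lemma}\label{lem-signs}
The characters $q^{(x,\cdot)}$ of $Q$, for $x\in Q^*+2P$, form a group of order $4^s\sN_0$.
\end{lemma}
\begin{proof}
Evaluate the characters on the simple roots. Those with $x\in2P$ form the group $\prod_i\langle q_i^2\rangle$, of order $\sN_0$. It remains to find the image of $Q^*$ in $\prod_i\langle q_i\rangle/\langle q_i^2\rangle$. Put $a_{ij}=\langle\alpha_j,i\rangle$. The $i$-th entry of the image of $\ell_j\alpha_j$ is the class of
\[
q_i^{\ell_ja_{ij}}=(q_j^{\ell_j})^{a_{ji}}\in\{\pm1\}.
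\]
It is nontrivial exactly when $q_i$ has even order and $\ell_ja_{ij}$ is odd. In that case the displayed number is $-1$. So $\ell_i$ is odd and $q_j^{\ell_j}=-1$, which gives $i,j\in J$. For $i,j\in J$, the entry is nontrivial exactly when $a_{ij}$ is odd. Hence the image has order $2^{2s}$.
\end{proof}

\begin{theorem}\label{thm-rank}
The ranks of $\cL^X$ and $\cM^X$ over their centers are, respectively,
\[
4^s\,[X:Y]^{2g}\,\sN^{2r}\qquad\text{and}\qquad[X:Y]^{2g}\,\sN^{2r-2}\,\sN_0^{-2}.
\]
\end{theorem}
\begin{proof}
We have $\prod_k\ell_{i_k}=\sN$ and $[P:P^*]=[Q:Q^*]=\sN_0$. The lattice $\Lambda_{\cL}$ has coordinates $\bla$ and the $\ba_h$. The lattice $\Lambda_{\cM}$ is the kernel of the surjection $\tau$ onto $Q$ from the lattice with coordinates $\bla$ and $\ba_2,\dots,\ba_{2r-1}$. The same holds for $G^*$. Therefore
\[
[\Lambda_{\cL}:\Lambda_{\cL}^*]=\sN^{2r}\sN_0^{r},\qquad[\Lambda_{\cM}:\Lambda_{\cM}^*]=\sN^{2r-2}\sN_0^{r-1}.
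\]

Let $\Lambda_A'=\Lambda_A^*+\pi_A(P^{m+1})$. By Proposition~\ref{prop-kernel}, it contains $R_A$, and $[\Lambda_A':\Lambda_A^*]=\sN_0^{m+1}$. The index $[\Lambda_A':R_A]$ is the number of characters of $\Lambda_A^X$ of the form \eqref{eq-total}. By \eqref{eq-onto} for $G$ and $G^*$, and by Lemma~\ref{lem-signs}, this number is $4^s\sN_0[P^*:Y']^{2g}$ for $\cL$ and $[P^*:Y']^{2g}$ for $\cM$. Since $r-m=2g$, we obtain
\[
[\Lambda_{\cL}:R_{\cL}]=4^s\,[P:Y']^{2g}\,\sN^{2r},\qquad[\Lambda_{\cM}:R_{\cM}]=[P:Y']^{2g}\,\sN^{2r-2}\,\sN_0^{-2}.
\]

By Proposition~\ref{prop-kernel}(c), the image of $R_A$ in $\Lambda_A/\Lambda_A^X=(P/X)^r$ is $((X+Y')/X)^{2g}\times(P/X)^m$. Here the last $m$ factors are filled by the boundary vectors with $\mu_0=0$. Hence
\[
[\Lambda_A^X:\Lambda_A^X\cap R_A]=[\Lambda_A:R_A]\big/[P:X+Y']^{2g}.
\]
Since $[X+Y':Y']=[X:Y]$, Lemma~\ref{lem-rank} gives the result.
\end{proof}

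\begin{corollary}\label{cor-BFR}
Under {\rm (R2)}, we have $\PI\cL_{g,m}=\big(D/\gcd(D,2)\big)^g\,l^{\,g\dim\mathfrak g+mn}$.
\end{corollary}
\begin{proof}
Each $q_i$ has order $l$, so $s=0$, $\sN=l^n$ and $P^*=lP$. Since $\hat q$ has order $Dl$, we have $Y=lP'$, where $P'=\{\lambda\in P\mid 2(\lambda,P)\subset\BZ\}$. By Theorem~\ref{thm-rank}, it remains to show that $[P:P']=D/\gcd(D,2)$. If $D\leq2$, then $P'=P$. If $D>2$, then $\mathfrak g$ is simply laced and $P/Q$ is cyclic of order $D$, and $P'=\{\lambda\mid2\lambda\in Q\}$.
\end{proof}

\begin{remark}
For odd $D$, and for $\mathfrak{sl}_2$, Corollary~\ref{cor-BFR} is due to \cite{BFR26}, where different methods are used.
\end{remark}

\section{Representations}
In this last section we identify $\cF\cap\cM$ with a ring of functions on a character variety, and then prove Theorem~\ref{intro-3}.

\begin{proposition}\label{prop-shadow}
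There is an algebra isomorphism $\cF\cap\cM\cong\BC[\check G^{2g}\times(G^*)^m]^{G^*}$.
\end{proposition}
\begin{proof}
The category $\cC^*$ is graded by $P^*/Q^*$. Taking weight spaces is a faithful braided functor to the category of $P^*$-graded spaces with braiding $q^{(\lambda,\mu)}$. The quadratic form $q^{(\lambda,\lambda)}$ of this category factors through $P^*/Q^*$. Abelian $3$-cocycles are classified by quadratic forms \cite[\S3]{JS93}, so there is one on $P^*/Q^*$ with form $q^{-(\lambda,\lambda)}$. Multiply the associator and the braiding of $\cC^*$ by it.

The new category $\cC'$ has a faithful braided functor to ordinary $P^*$-graded spaces. Hence it is the category of representations of a reductive group $H$. No nontrivial simple object generates a finite tensor subcategory, so $H$ is connected. By Theorem~\ref{thm-Fr}, $H$ and $G^*$ have isomorphic representation semirings. This determines a connected reductive group \cite{KLV14}, so $H\cong G^*$.

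The moduli algebra of $\cC'$ is therefore $\BC[(G^*)^r]^{G^*}$. It has the same underlying $(P^*/Q^*)^r$-graded space $\bigoplus_{\bla}\Hom(\BC,\bigotimes_hV(\lambda_h))$ as $\cM^*$. On graded components, the two products differ by scalars that depend only on the grading. Both algebras are domains, so these scalars form a $2$-cocycle.

The subalgebra $\cF\cap\cM$ is the part graded by $(Y/Q^*)^{2g}\times(P^*/Q^*)^m$. It is commutative by Lemma~\ref{lem-commute} and Proposition~\ref{prop-intersection}. So the cocycle is symmetric on this subgroup, and hence is a coboundary there. Rescaling the graded components gives the isomorphism.
\end{proof}

\begin{theorem}\label{thm-rep}
Statements {\rm (a)--(c)} of Theorem~\ref{intro-3} hold.
\end{theorem}
\begin{proof}
(a) The degree extends additively to the division algebra of fractions of $A^X$, with values in $\Lambda_A^X$. Let $B\supset A^X$ be a subring with $zB\subset A^X$ for some nonzero central $z$. We must show that $B=A^X$. For $0\neq y\in B$, we have $\deg z+k\deg y\in\Gamma_A$ for all $k\geq0$. So $\deg y$ satisfies the inequalities defining $\Gamma_A$. Subtracting a suitable element of $A^X$ from $y$ therefore lowers $\deg(zy)$, and induction gives $y\in A^X$. The center of a maximal order is integrally closed, and it is finitely generated by Lemma~\ref{lem-rank}.

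(b) This holds for every finitely generated $\BC$-algebra that is a domain and is finite over its center \cite[Chapter III.1]{BG02}. The hypotheses were checked in Proposition~\ref{prop-lead} and Lemma~\ref{lem-rank}.

(c) By Theorem~\ref{thm-center} and Proposition~\ref{prop-shadow}, the domain $\sZ(\cM)$ is free of rank $\sN_0^{m+1}$ over $\BC[\mathfrak X]$. The classical shadow is the restriction of the central character to $\BC[\mathfrak X]$. The restriction map is finite and surjective, and its generic fiber has $\sN_0^{m+1}$ points, all in the open set of (b). Every central character occurs, because $\cM$ is finite over its center.
\end{proof}

\end{document}
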